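\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
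\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Discrete spectrum and optimal decay with soft potentials]{Discrete Spectrum and Optimal Decay Rates for Kinetic Equations with Soft Potentials in Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Duan proved that, in a bounded domain with zero inflow, the essential spectrum of the linearized Landau or non-cutoff Boltzmann equation with soft potentials stays away from the imaginary axis. We show that this essential spectrum is empty and that the semigroup is compact at all positive times. We then determine the optimal decay rate. For all Knudsen numbers $0<\ve<\infty$ it is of order $\min\{\ve^2,\ve^{2s/(1+2s)}\}$, where $2s$ is the order of the collision operator, and the cutoff case $s=0$ is included. As $\ve\to0$, the spectral gap is asymptotic to $\ve^2$ times the first eigenvalue of an explicit Stokes--Fourier operator. The results cover the whole soft range and every bounded Lipschitz domain, with either zero inflow or Maxwell reflection whose accommodation coefficient is measurable and bounded below.
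\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and motivations}

This paper studies the spectrum and the relaxation rate of the linearized Boltzmann and Landau equations for a gas with soft interactions in a container. Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
Lf=\mu^{-1/2}Q(\mu^{1/2}f,\mu)+\mu^{-1/2}Q(\mu,\mu^{1/2}f),
\]
where $Q$ is one of the collision operators listed below. Throughout, $\Omega\subset\R^3$ is a bounded connected Lipschitz domain with outward normal $n$. We consider
\begin{equation}\label{eq}
\pa_tf=\L_\ve f:=-\ve\, v\cdot\na_xf+Lf,\qquad x\in\Omega,\ v\in\R^3.
\end{equation}
Here $\ve>0$ is the Knudsen number. Up to a dilation, $\L_\ve$ is the operator $\L_1$ in the domain $\ve^{-1}\Omega$.

For soft potentials the spectrum of $L$ reaches the origin, and on the torus one obtains only sub-exponential decay, with a loss of velocity weights \cite{Caflisch,SG}. Deng and Duan \cite{DD} discovered that an absorbing wall changes this picture. Their Theorem 1.1 concerns the Landau and non-cutoff Boltzmann operators with zero inflow. It gives some $c_0>0$ such that the essential spectrum of $\L_1$ lies in $\{\Re z\le-c_0\}$, and it shows that the kernel is trivial. They deduce the missing dissipation at large velocities from the weight $\exp(-q\,x\cdot v/\la v\ra)$, and they also prove exponential decay of solutions.

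Later work has concentrated on decay estimates and on nonlinear problems. For Maxwell reflection, sub-exponential decay in the soft case is obtained in \cite{BCMT,CM}, and for diffuse reflection in \cite{OW}. Exponential decay is proved by Deng \cite{Deng} for the non-cutoff Boltzmann equation in $C^3$ domains with $\gamma>-3/2$ and a constant accommodation coefficient in $(0,1)$. It is proved by Kim and Seo \cite{KS} for the Coulomb Landau equation with diffuse reflection in smooth domains. To our knowledge, two questions have remained open: how far to the left the essential spectrum lies, and how large the decay rate is. We address both.

The collision operators are those of \cite{DD}. The Boltzmann operator is
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\vartheta)\big[G(v_*')F(v')-G(v_*)F(v)\big]\,d\sigma dv_*,\qquad \gamma>-3.
\]
In the \emph{cutoff} case we use the representation $v'=v-[(v-v_*)\cdot\sigma]\sigma$, assume $0<b\le C|\cos\vartheta|$, and put $s=0$. In the \emph{non-cutoff} case we use $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and assume that $b$ is supported in $0<\vartheta\le\pi/2$, with $\sin\vartheta\, b(\cos\vartheta)\approx\vartheta^{-1-2s}$ there and $0<s<1$. In both cases $v_*'=v+v_*-v'$, and $\vartheta$ is the angle between $v-v_*$ and $\sigma$. The \emph{Landau} operator is
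\[
Q(G,F)=\na_v\cdot\int_{\R^3}\Phi(v-v_*)\big[G(v_*)\na F(v)-F(v)\na G(v_*)\big]dv_*,\quad \Phi(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big),
\]
with $\gamma\ge-3$, and for it we put $s=1$. In all three cases the potential is \emph{soft}, that is, $\kappa:=\gamma+2s<0$.

Let $\Sigma=\pa\Omega\times\R^3$ and $\Sigma_\pm=\{(x,v)\in\Sigma:\pm n\cdot v>0\}$. The boundary condition is $f=\RR f$ on $\Sigma_-$, in one of two forms.
\begin{itemize}
\item \emph{Zero inflow}: $\RR=0$. In this case we set $\rho_f=0$ and $\beta=0$.
\item \emph{Maxwell reflection}: for a measurable function $\alpha:\pa\Omega\to[\alpha_0,1]$ with $\alpha_0>0$,
\[
\RR f=(1-\alpha)f(x,v-2(n\cdot v)n)+\alpha\rho_f\mu^{1/2},\qquad \rho_f(x)=\sqrt{2\pi}\int_{n\cdot v>0}f\mu^{1/2}\,n\cdot v\,dv.
\]
In this case we set $\beta=1$.
\end{itemize}
Unless stated otherwise, each result applies to both boundary conditions.

\subsection{Notations}

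Functions are complex valued. Let $X=L^2(\Omega\times\R^3)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Single bars denote norms in $v$. The norms $\|\cdot\|_\Sigma$ and $\|\cdot\|_{\Sigma_\pm}$ are $L^2$ norms for the measure $|n\cdot v|\,dSdv$. We write
\[
\la v\ra=(1+|v|^2)^{1/2},\qquad T=v\cdot\na_x,\qquad T_\omega=T+i\omega\quad(\omega\in\R),\qquad \cC=\{1\le|v|\le2\}.
\]
For $R\ge1$, let $\chi_R(v)=\chi(v/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $|v|\le1$ and to $0$ on $|v|\ge2$. Constants may depend on $\Omega$, $Q$ and $\alpha$. They do not depend on $\ve$ or $\omega$ unless this is stated.

The dissipation norm is given by $|f|_D^2=\int\la v\ra^\kappa|f|^2dv+\mathcal E(f)$, where $\mathcal E=0$ if $s=0$, and
\[
\mathcal E(f)=\iint_{d(v,v')\le1}\la v\ra^{\kappa+1}\frac{|f(v)-f(v')|^2}{d(v,v')^{3+2s}}dvdv'\quad(0<s<1),\qquad
\mathcal E(f)=\int(\Phi*\mu)\na f\cdot\na\bar f\,dv\quad(s=1).
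\]
Here $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Let $L^2_D$ be the corresponding space. Let $\P$ be the orthogonal projection onto $\ker L=\mathrm{span}\{1,v,|v|^2\}\mu^{1/2}$, and put $\q(f,g)=-(Lf,g)_{L^2_v}$ and $\q(f)=\q(f,f)$. The form $\q$ is real, symmetric and invariant under orthogonal transformations of $v$. It satisfies
\begin{equation}\label{coer}
\q(f)\approx|(\I-\P)f|_D^2;
\end{equation}
see \cite{Guo03} for $s=0$, \cite{GS} for $0<s<1$, and \cite{Guo02} for $s=1$. For functions of $(x,v)$, the symbols $\q$ and $\|\cdot\|_D$ include integration over $\Omega$.

Let $\cV=L^2\cap L^2_D$ and $V=L^2(\Omega;\cV)$, with $\|f\|_V^2=\|f\|^2+\|f\|_D^2$. Then $V\subset X\subset V'$, and $\la\cdot,\cdot\ra$ denotes the extension of $(\cdot,\cdot)$ to $V'\times V$. By \eqref{coer},
\begin{equation}\label{LV}
\|f\|_V^2\approx\|f\|^2+\q(f),\qquad\|Lf\|_{V'}\lesssim\q(f)^{1/2}.
\end{equation}
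Let $\DD=C_c^\infty(\ol\Omega\times\R^3)$. The space $Y$ consists of those $f\in V$ with $Tf\in V'$ that have a trace in $L^2(\Sigma)$ in the sense of Green's formula:
\begin{equation}\label{green}
\la Tf,\phi\ra+(f,T\phi)=\int_\Sigma(n\cdot v)f\bar\phi\,dSdv,\qquad\phi\in\DD.
\end{equation}
The trace is determined by \eqref{green}. We put
\[
\|f\|_{Y,\omega}^2=\|f\|_V^2+\|T_\omega f\|_{V'}^2+\|f\|_\Sigma^2 .
\]
With the norm $\|\cdot\|_Y=\|\cdot\|_{Y,0}$, the space $Y$ is a Hilbert space. We consider $\L_\ve$ on its finite-energy domain
\[
D(\L_\ve)=\{f\in Y_\RR:\L_\ve f\in X\},\qquad Y_\RR=\{f\in Y:f=\RR f\text{ on }\Sigma_-\}.
\]
By Lemma \ref{Lwp} it generates a contraction semigroup on $X$, which preserves
\[
X_0=X\quad\text{(zero inflow)},\qquad X_0=\{f\in X:(f,\mu^{1/2})=0\}\quad\text{(Maxwell reflection)}.
\]

\subsection{Discrete spectrum}

The first result says that the constant $c_0$ in \cite[Theorem 1.1]{DD} can be taken to be $+\infty$.

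\begin{Thm}\label{Main1}
Consider the Landau or non-cutoff Boltzmann operator, and let $\ve>0$.
\begin{enumerate}
\item[(i)] $\L_\ve$ has compact resolvent, so its essential spectrum is empty. There are $\sigma_0,c>0$, with $c$ depending on $\ve$, such that the singular values of $(1-\L_\ve)^{-1}$ are $O(j^{-\sigma_0})$ and every eigenvalue $z$ satisfies $\Re z\le1-c|\Im z|^{\sigma_0}$.
\item[(ii)] $e^{t\L_\ve}$ is compact for every $t>0$. For each $M>0$ there are only finitely many eigenvalues with $\Re z\ge-M$. If $\Pi_M$ is the sum of their spectral projections, then
\[
\|e^{t\L_\ve}(1-\Pi_M)\|\le C_{M,\ve}e^{-Mt},\qquad t\ge0.
\]
\item[(iii)] For all $\ve$ outside a countable set, $\L_\ve$ has infinitely many eigenvalues.
\end{enumerate}
\end{Thm}

Compactness results of this type are known for scalar Fokker--Planck operators \cite{Nier,LRR}. Theorem \ref{Main1} is false under angular cutoff, and for purely specular reflection there is no gap at all; see Remark \ref{Rsharp}.

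\subsection{Spectral gap for small Knudsen number}

From now on all three collision operators are allowed. We measure relaxation by the spectral gap and by its resolvent counterpart:
\[
\lambda_\ve=-\sup\Re\sigma(\L_\ve|_{X_0}),\qquad
\Psi_\ve=\inf\big\{\|(i\tau-\L_\ve)f\|:\tau\in\R,\ f\in D(\L_\ve)\cap X_0,\ \|f\|=1\big\}.
\]
Let $A=(v\otimes v-\frac13|v|^2I)\mu^{1/2}$ and $B=\frac12(|v|^2-5)v\mu^{1/2}$. By \eqref{coer} and the Lax--Milgram theorem, there are unique $\wh A,\wh B$ with entries in $(\I-\P)L^2_D$ such that $\q(\psi,\wh A)=(\psi,A)_{L^2_v}$ and $\q(\psi,\wh B)=(\psi,B)_{L^2_v}$ for all $\psi\in L^2_D$. The viscosity and the heat conductivity are
\[
\nu_*=\frac1{10}\sum_{i,l}\q(\wh A_{il}),\qquad\kappa_*=\frac13\sum_i\q(\wh B_i).
\]
Let $\H^1\subset X_0$ be the set of functions
\begin{equation}\label{fluid}
f=\Big(p+u\cdot v+\theta\,\frac{|v|^2-5}{2}\Big)\mu^{1/2}
\end{equation}
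with $u,\theta\in H^1_0(\Omega)$, $\na\cdot u=0$ and $p=\beta|\Omega|^{-1}\int_\Omega\theta\,dx$. Let $\H$ be its closure in $X$, and $\Pi$ the orthogonal projection onto $\H$. The \emph{Stokes--Fourier operator} $\cS$ is the self-adjoint operator on $\H$ associated with the form
\[
\fs(f,f)=\nu_*\int_\Omega|\na u|^2dx+\kappa_*\int_\Omega|\na\theta|^2dx,\qquad f\in\H^1 .
\]
It has compact resolvent and eigenvalues $0<\Lambda_1\le\Lambda_2\le\cdots$. If $\lambda^{\rm St}$ denotes the first Dirichlet eigenvalue of the Stokes operator in $\Omega$, then
\begin{equation}\label{Lambda1}
\Lambda_1=\min\Bigg\{\nu_*\lambda^{\rm St},\ \kappa_*\inf_{0\ne\theta\in H^1_0}\frac{\int_\Omega|\na\theta|^2}{\frac52\int_\Omega|\theta|^2-\beta|\Omega|^{-1}\big|\int_\Omega\theta\big|^2}\Bigg\}.
\end{equation}

\begin{Thm}\label{Main2}
Let $M>0$, let $d>0$ be small, and put $Z=\{z\in\C:|\Re z|\le M,\ |z+\Lambda_j|\ge d\text{ for all }j\}$. For small $\ve$, the set $Z$ lies in the resolvent set of $\ve^{-2}\L_\ve|_{X_0}$, and
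\begin{equation}\label{normres}
\lim_{\ve\to0}\ \sup_{z\in Z}\big\|(z-\ve^{-2}\L_\ve)^{-1}-(z+\cS)^{-1}\Pi\big\|_{X_0\to X_0}=0.
\end{equation}
If $\Lambda_N<M<\Lambda_{N+1}$ and $\ve$ is small, then the spectrum of $\L_\ve|_{X_0}$ in $\{\Re z\ge-M\ve^2\}$ consists of exactly $N$ eigenvalues, counted with algebraic multiplicity. They are of the form $-\ve^2(\Lambda_j+o(1))$, $1\le j\le N$. Moreover,
\begin{equation}\label{gapasym}
\lambda_\ve=\ve^2(\Lambda_1+o(1)),\qquad\Psi_\ve=\ve^2(\Lambda_1+o(1))\qquad\text{as }\ve\to0.
\end{equation}
\end{Thm}

Fluid eigenvalues of the Boltzmann operator were analyzed in the whole space in \cite{EP} and in an infinite layer in \cite{CDL}. In bounded domains, the convergence of solutions to the Stokes--Fourier system and the damping of sound waves by the wall were studied in \cite{MSR,JM}. Theorem \ref{Main2} gives convergence in operator norm, uniformly in $\Im z$. It uses no velocity weight, although $L$ has no gap.

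\subsection{Optimal decay rate}

The last result covers the whole range of Knudsen numbers.

\begin{Thm}\label{Main3}
Let $r(\ve)=\min\{\ve^2,\ve^{2s/(1+2s)}\}$. There are $c,C>0$ such that, for all $\ve>0$,
\begin{equation}\label{Psi}
c\,r(\ve)\le\Psi_\ve\le C\,r(\ve).
\end{equation}
Consequently $\lambda_\ve\ge c\,r(\ve)$, and for all $t\ge0$ and $\ve>0$,
\begin{equation}\label{decay}
1-C\,r(\ve)t\le\|e^{t\L_\ve}\|_{X_0\to X_0}\le e^{\pi/2}e^{-c\,r(\ve)t}.
\end{equation}
\end{Thm}

By the lower bound in \eqref{decay}, no estimate whose prefactor is independent of $\ve$ can have a rate of larger order than $r(\ve)$. The rate does not involve $\gamma$. For large $\ve$ it is set by slow particles, with $|v|\sim\ve^{-1/(1+2s)}$. The same exponent governs enhanced dissipation in the absence of boundaries \cite{CLN,BCD}.

We indicate the main ideas. We extend $f$ by zero outside $\Omega$ and keep the boundary flux as a source term. This source is a surface measure, and it is regular enough for an averaging lemma. Together with the multiplier $x\cdot v/\la v\ra$, which is the linearization of the weight in \cite{DD} and is of the type introduced in \cite{LP}, this shows that $Y$ is compactly embedded in $X$ when $s>0$. For small $\ve$, the zero extension produces the Dirichlet conditions and rules out sound waves, with no boundary layer expansion. For large $\ve$ and Maxwell reflection, the difficulty is that the density re-emitted by the wall might oscillate or concentrate. We exclude this in Lemma \ref{Lwall}.

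Several points are left open. We do not know whether the exceptional set in Theorem \ref{Main1}(iii) is empty. When $s>0$ we prove the upper bound $\lambda_\ve\lesssim r(\ve)$ only for small $\ve$, whereas \eqref{Psi} and \eqref{decay} hold for every $\ve$. The constant $c$ in Theorem \ref{Main3} comes from a compactness argument. We do not treat coefficients $\alpha$ that vanish on part of the wall, or nonlinear equations.

Section \ref{sec2} constructs the semigroup and collects the basic estimates. Theorems \ref{Main1}, \ref{Main2} and \ref{Main3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. Section \ref{sec4} does not use Section \ref{sec3}.

\section{Basic estimates}\label{sec2}

We begin with elementary properties of the dissipation norm.

\begin{Lem}\label{Lnorm}
If $0<\delta\le1$, $|m(v)|\le1$ and $|\na m(v)|\le\delta^{-1}$, then
\begin{equation}\label{mult}
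|mf|_D\lesssim|f|_D+\delta^{-s}|\la v\ra^{\kappa/2}f|_{L^2}.
\end{equation}
If $f$ is supported in $\{|v|\le2R\}$, $R\ge1$, then
\begin{equation}\label{loc}
R^{-C}|f|_{H^s}\lesssim|f|_\cV\lesssim R^C|f|_{H^s}.
\end{equation}
Moreover, $C_c^\infty(\R^3)$ is dense in $\cV$ and in $L^2_D$.
\end{Lem}

\begin{proof}
For $s=0$ the two estimates are trivial. For $s=1$ they follow from the bounds $\la v\ra^\gamma I\lesssim\Phi*\mu\lesssim\la v\ra^\kappa I$ of \cite[Lemma 3]{Guo02}. Let $0<s<1$. For $h\le1$, the set $\{v':d(v,v')\le h\}$ has measure $\lesssim h^3/\la v\ra$. Hence
\[
\int_{d\le1}\frac{|m(v)-m(v')|^2}{d^{3+2s}}dv'\lesssim\int_{d\le1}\frac{\min\{1,d^2/\delta^2\}}{d^{3+2s}}dv'\lesssim\la v\ra^{-1}\delta^{-2s},
\]
which gives \eqref{mult}. For $|v|,|v'|\le2R+1$ we have $|v-v'|\le d\lesssim R|v-v'|$. Pairs with $|v-v'|\ge c/R$ contribute at most $CR^{2s}|f|^2_{L^2}$ to the Gagliardo integral for $H^s$. This gives \eqref{loc}. In all cases, the computation for \eqref{mult} and dominated convergence show that $\chi_Rf\to f$ as $R\to\infty$. Density then follows from \eqref{loc} by mollification.
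\end{proof}

Traces of kinetic functions are delicate even in smooth domains \cite{NV}, so we prove what we need. We use vanishing viscosity, as in \cite{Zhu}, and a duality argument like the one used for the Fokker--Planck operator in \cite{KS}. Let $J:V\to V'$ be the Riesz map.

\begin{Lem}\label{Ldense}
The space $\DD$ is dense in $Y$. The map $f\mapsto(Tf+Jf,\,f|_{\Sigma_-})$ is an isomorphism from $Y$ onto $V'\times L^2(\Sigma_-)$.
\end{Lem}

\begin{proof}
Let $Y_0$ be the closure of $\DD$ in $Y$. By \eqref{green},
\begin{equation}\label{green2}
\la Tf,\phi\ra+\ol{\la T\phi,f\ra}=\int_\Sigma(n\cdot v)f\bar\phi\,dSdv,\qquad f\in Y,\ \phi\in Y_0.
\end{equation}
Taking $\phi=f\in Y_0$ shows that the map in the statement is bounded below on $Y_0$. So the image of $Y_0$ is closed.

\step{1} Every bounded function $f\in Y$ belongs to $Y_0$. Indeed, by \eqref{mult} the multiplications by $\chi_R$ are uniformly bounded on $V$ and on $V'$, and they converge strongly to the identity. Hence $\chi_Rf\to f$ in $Y$, and we may assume that $f$ has bounded support in $v$. By a partition of unity in $x$, we may also assume that $f$ is supported in the interior or in a Lipschitz chart. Put $f_j(x)=\int f(x+y)\varphi_j(y)dy$, where the mollifiers $\varphi_j\ge0$ are supported in the interior cone of the chart. Then $f_j\in C^\infty(\ol\Omega;\cV)$, and a mollification in $v$ shows that $f_j\in Y_0$. We have $f_j\to f$ in $V$ and $Tf_j\to Tf$ in $V'$. The traces are bounded in $L^2(\Sigma)$ because $|f_j|\le\|f\|_\infty$. So $f_j\rightharpoonup f$ in $Y$, and $f\in Y_0$.

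\step{2} Let $g\in X$ and $h\in L^2(\Sigma_-)$ be real, with $|g|,|h|\le M$. For $\eta>0$ consider the problem
\[
\eta(\la v\ra\na_xf,\la v\ra\na_x\phi)+(f,\phi)_V+(Tf,\phi)+(f,\phi)_{\Sigma_-}=(g,\phi)+(h,\phi)_{\Sigma_-}.
\]
Here $f$ and $\phi$ lie in the Hilbert space of real functions in $V$ with $\la v\ra\na_xf\in X$ and with Sobolev trace in $L^2(\Sigma)$. For $\phi=f$ the left side equals $\eta\|\la v\ra\na_xf\|^2+\|f\|_V^2+\frac12\|f\|_\Sigma^2$. By the Lax--Milgram theorem there is a solution $f_\eta$, and this quantity is bounded uniformly in $\eta$.

Test with $w=(f_\eta-M)_+$. Since $(f_\eta,w)_D\ge0$ and $(Tf_\eta,w)=(Tw,w)$, we obtain $\|w\|^2+\frac12\|w\|_\Sigma^2\le0$. The same argument applies to $-f_\eta$, so $|f_\eta|\le M$. Along a sequence $\eta\to0$, let $f$ and $h_+$ be weak limits of $f_\eta$ in $V$ and of its trace in $L^2(\Sigma_+)$. Integrating by parts and passing to the limit gives
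\[
\la g-Jf,\phi\ra+(f,T\phi)=(h_+,\phi)_{\Sigma_+}-(h,\phi)_{\Sigma_-},\qquad\phi\in\DD.
\]
Thus $f\in Y$, $Tf+Jf=g$ and $f|_{\Sigma_-}=h$. By Step 1, $f\in Y_0$. Such data span a dense subspace, so $Y_0$ is mapped onto $V'\times L^2(\Sigma_-)$.

\step{3} Suppose that $w\in Y$, $Tw+Jw=0$ and $w|_{\Sigma_-}=0$. By Step 2 and the symmetry $v\mapsto-v$, there is $\phi\in Y_0$ with $-T\phi+J\phi=w$ and $\phi|_{\Sigma_+}=0$. Then \eqref{green2} gives $\|w\|^2=0$. So the map is injective on $Y$, and therefore $Y=Y_0$.
\end{proof}

The next lemma contains the multiplier estimates. The use of a transversal vector field is classical; see for instance \cite{CM}.

\begin{Lem}\label{Lmult}
Let $f\in Y$ and $\omega\in\R$. Let $m(x,v)$ be real and smooth, with $m$ and $\na_vm$ bounded, and with $Tm$ bounded or non-negative. Then
\begin{equation}\label{virial}
\int_{\Omega\times\R^3}(Tm)|f|^2=\int_\Sigma(n\cdot v)m|f|^2-2\Re\la T_\omega f,mf\ra .
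\end{equation}
In particular,
\begin{equation}\label{moment}
\|\la v\ra^{1/2}f\|\lesssim\|f\|_{Y,\omega}.
\end{equation}
Moreover, there is a fixed real $m_0\in\DD$ such that, for every $\rho\in L^2(\pa\Omega)$,
\begin{equation}\label{wall}
\|\rho\|_{L^2(\pa\Omega)}^2\lesssim\|f-\rho\mu^{1/2}\|_\Sigma^2+\|\1_\cC f\|^2+|\la T_\omega f,m_0f\ra|.
\end{equation}
\end{Lem}

\begin{proof}
For $f\in\DD$, \eqref{virial} is the divergence theorem. Its right side is continuous on $Y$ by \eqref{mult}, so it extends by density. When $Tm\ge0$ is unbounded, apply it to differences to see that the approximating sequence converges in the weighted norm. The choice $m=x\cdot v/\la v\ra$, for which $Tm=|v|^2/\la v\ra$, gives \eqref{moment}.

There is a smooth vector field $\mathbf N$ with $\mathbf N\cdot n\ge c>0$ a.e.\ on $\pa\Omega$ \cite[Lemma 1.5.1.9]{Gris}. Take $m_0=\mathbf N(x)\cdot v\,\zeta(v)$, where $0\not\equiv\zeta\ge0$ is smooth, radial and supported in $\cC$. Then
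\[
\int_\Sigma(n\cdot v)m_0|\rho|^2\mu=c'\int_{\pa\Omega}(\mathbf N\cdot n)|\rho|^2,\qquad c'>0.
\]
Replacing $|\rho|^2\mu$ by $|f|^2$ on the left makes an error $\lesssim\|\rho\|_{L^2(\pa\Omega)}e+e^2$, where $e=\|f-\rho\mu^{1/2}\|_\Sigma$. Now \eqref{wall} follows from \eqref{virial} and Young's inequality.
\end{proof}

We denote the boundary dissipation by $\bb(f)=\|f\|_{\Sigma_+}^2-\|f\|_{\Sigma_-}^2$.

\begin{Lem}\label{Lwp}
For $f\in Y_\RR$, $z\in\C$ and $\omega\in\R$,
\begin{gather}
\Re\la(z-\L_\ve)f,f\ra=\Re z\,\|f\|^2+\q(f)+\tfrac\ve2\bb(f),\qquad\|f-\rho_f\mu^{1/2}\|_\Sigma^2\lesssim\bb(f),\label{energy}\\
\|f\|_{Y,\omega}^2\lesssim\|f\|_V^2+\|T_\omega f\|_{V'}^2+\bb(f).\label{Ybound}
\end{gather}
The map $1-\L_\ve:Y_\RR\to V'$ is an isomorphism. The operator $\L_\ve$ generates a contraction semigroup on $X$ that preserves $X_0$.
\end{Lem}

\begin{proof}
The identity in \eqref{energy} follows from \eqref{green2}. Let $0\le t\le1$ and $f\in Y$, and put
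\[
h=f|_{\Sigma_-}-t\RR f,\qquad\bb_t=\|f\|^2_{\Sigma_+}-t^2\|\RR f\|^2_{\Sigma_-}.
\]
For Maxwell reflection, $\rho_f\mu^{1/2}$ and $f^\perp=f-\rho_f\mu^{1/2}$ are orthogonal on $\Sigma_+$ at each $x$. Also $\RR f$ is the sum of $\rho_f\mu^{1/2}$ and the reflection of $(1-\alpha)f^\perp$. Hence
\[
\bb_t\ge(1-t)^2\|\rho_f\mu^{1/2}\|^2_{\Sigma_+}+\alpha_0\|f^\perp\|^2_{\Sigma_+},
\]
and so $\|f^\perp\|_\Sigma^2\lesssim\bb_t+\|h\|_{\Sigma_-}^2$. For zero inflow the last estimate is obvious. By \eqref{wall},
\begin{equation}\label{Yt}
\|f\|_{Y,\omega}^2\lesssim\|f\|_V^2+\|T_\omega f\|_{V'}^2+\bb_t+\|h\|_{\Sigma_-}^2 .
\end{equation}
The case $t=1$, $h=0$ completes the proof of \eqref{energy} and \eqref{Ybound}.

Fix $\ve$ and put $g=\ve Tf+\ve(1-t)Jf+t(1-L)f$. Pairing with $f$ and using \eqref{LV} gives
\[
\|f\|_V^2+\bb_t\lesssim_\ve(\|g\|_{V'}+\|h\|_{\Sigma_-})\|f\|_Y+\|h\|_{\Sigma_-}^2 .
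\]
Since $\|Tf\|_{V'}\lesssim_\ve\|g\|_{V'}+\|f\|_V$, \eqref{Yt} yields $\|f\|_Y\lesssim_\ve\|g\|_{V'}+\|h\|_{\Sigma_-}$, uniformly in $t$. For $t=0$ the map $f\mapsto(g,h)$ is an isomorphism by Lemma \ref{Ldense}. By the method of continuity it is also one for $t=1$.

Thus $\L_\ve$ is maximal dissipative, and the Lumer--Phillips theorem applies. For Maxwell reflection the semigroup fixes $\mu^{1/2}$. A vector fixed by a Hilbert space contraction is fixed by its adjoint, so $X_0$ is invariant.
\end{proof}

For $f\in Y$, let $F=\1_\Omega f$ be the extension by zero to $\R^3\times\R^3$. Formula \eqref{green} says that
\begin{equation}\label{ext}
T_\omega F=\1_\Omega T_\omega f-(n\cdot v)f\,dS\qquad\text{in }\R^3\times\R^3 .
\end{equation}
On functions of $x$, a hat denotes the Fourier transform, with dual variable $k$. For $e\in L^2(\pa\Omega)$ and $K\ge1$,
\begin{equation}\label{AH}
\int_{|k|\le K}|\wh{e\,dS}(k)|^2dk\lesssim K\|e\|^2_{L^2(\pa\Omega)}.
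\end{equation}
Indeed, on a piece $x_3=\varphi(x_1,x_2)$ of the boundary, one applies Plancherel's theorem in $(x_1,x_2)$ for each fixed $k_3$, and then integrates over $|k_3|\le K$. Summing \eqref{AH} over dyadic shells gives
\begin{equation}\label{AH2}
\int_{\R^3}\Big(1+\frac{|k|}{K}\Big)^{-a}|\wh{e\,dS}(k)|^2dk\lesssim_aK\|e\|^2_{L^2(\pa\Omega)},\qquad a>1,\ K\ge1.
\end{equation}

The following averaging lemma is valid up to the boundary. The method of proof is that of \cite{GLPS}; see also \cite{Bou}.

\begin{Lem}\label{Lavg}
Let $\Lambda=(1+|k|^2+\omega^2)^{1/2}$. For $f\in Y$, $\omega\in\R$ and $R\ge1$,
\begin{equation}\label{avg}
\int_{\R^3}\Lambda^{2/21}|\chi_R\wh F(k)|_{H^{-1}}^2dk\lesssim R^C\|f\|_{Y,\omega}^2 .
\end{equation}
\end{Lem}

\begin{proof}
Put $U=\chi_R\wh F$, $t=\omega+k\cdot v$ and $G=itU$. By \eqref{ext}, \eqref{loc} and \eqref{AH2},
\[
\int\la k\ra^{-4/3}|G(k)|^2_{H^{-1}}dk\lesssim R^C\|f\|^2_{Y,\omega}.
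\]
Let $a=\Lambda^{6/7}$ and $S=\{|v|\le2R:|t|\le2a\}$. Then $|S|\lesssim R^3\Lambda^{-1/7}$. This is clear if $|k|\ge\Lambda/(8R)$, and otherwise $S$ is empty unless $\Lambda\lesssim1$.

Let $\psi$ be a smooth cutoff on $\R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\phi\in H^1(\R^3)$ write
\[
\int U\phi\,dv=\int U\psi(t/a)\phi\,dv+\int G\,\frac{1-\psi(t/a)}{it}\,\phi\,dv .
\]
The first term is $\lesssim|U|_{L^2}|S|^{1/3}|\phi|_{L^6}$. The multiplier in the second term has $W^{1,\infty}_v$ norm $\lesssim a^{-1}+|k|a^{-2}\lesssim\Lambda^{-5/7}$. Since $\frac57-\frac23=\frac1{21}$, we obtain
\[
|U|_{H^{-1}}\lesssim\Lambda^{-1/21}\big(R|U|_{L^2}+\la k\ra^{-2/3}|G|_{H^{-1}}\big).
\]
Squaring and integrating in $k$ proves \eqref{avg}.
\end{proof}

\section{Discrete spectrum}\label{sec3}

Theorem \ref{Main1} rests on an embedding that involves neither the equation nor the boundary condition.

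\begin{Lem}\label{Lcpt}
Let $s>0$. There is $\sigma_0>0$ such that the singular values of the embedding $Y\to X$ are $O(j^{-\sigma_0})$, and
\begin{equation}\label{highfreq}
\|f\|\lesssim\la\omega\ra^{-\sigma_0}\|f\|_{Y,\omega},\qquad f\in Y,\ \omega\in\R.
\end{equation}
\end{Lem}

\begin{proof}
Let $\|f\|_{Y,\omega}\le1$ and $\sigma_1=\frac{s}{21(1+s)}$. By \eqref{mult} and \eqref{loc}, $\|\chi_RF\|_{L^2_xH^s_v}\lesssim R^C$. We combine this with \eqref{avg} through the inequality $|U|_{L^2}\le|U|_{H^{-1}}^{s/(1+s)}|U|_{H^s}^{1/(1+s)}$. Together with \eqref{moment}, this gives
\[
\|\Lambda^{\sigma_1}\chi_R\wh F\|_{L^2_{k,v}}\lesssim R^C,\qquad\|(1-\chi_R)f\|\lesssim R^{-1/2}.
\]
Hence $\|f\|\lesssim R^C\la\omega\ra^{-\sigma_1}+R^{-1/2}$. Taking for $R$ a small power of $\la\omega\ra$ proves \eqref{highfreq}.

For $\omega=0$, the function $\chi_RF$ has norm $\lesssim R^C$ in $H^{\sigma_1}(\R^6)$ and is supported in a cube of side $O(R)$. Truncate its Fourier series, on the doubled cube, at a frequency equal to a large fixed power of $R$. This defines an operator of rank $O(R^{C'})$ that approximates the embedding within $O(R^{-1/2})$. The bound on the singular values follows, after decreasing $\sigma_0$.
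\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
In this proof the constants may depend on $\ve$.

\step{1} The operator $G_\ve=(1-\L_\ve)^{-1}$ is bounded from $X$ to $Y$. By Lemma \ref{Lcpt} it is compact on $X$, with singular values $O(j^{-\sigma_0})$. Let $f\in D(\L_\ve)$, $g=(1+i\tau-\L_\ve)f$ and $\omega=\tau/\ve$. By \eqref{energy} and \eqref{LV}, we have $\|f\|_V^2+\bb(f)\lesssim\|g\|^2$. Since $\ve T_\omega f=g-f+Lf$, \eqref{Ybound} gives $\|f\|_{Y,\omega}\lesssim\|g\|$. So \eqref{highfreq} yields
\begin{equation}\label{resolv}
\|(1+i\tau-\L_\ve)^{-1}\|\lesssim\la\tau\ra^{-\sigma_0}.
\end{equation}
The disc with center $1+i\tau$ and radius $c\la\tau\ra^{\sigma_0}$ is therefore free of spectrum. This proves (i).

\step{2} A contraction semigroup is differentiable for $t>0$ if its resolvent at $1+i\tau$ has norm $o(1/\log|\tau|)$ as $|\tau|\to\infty$ \cite[Chapter 2, Theorem 4.9]{Pazy}. By \eqref{resolv}, $e^{t\L_\ve}$ thus maps $X$ boundedly into $D(\L_\ve)$, and so it is compact. The rest of (ii) is the spectral decomposition of a compact semigroup \cite[Corollary V.3.2]{EN}.

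\step{3} Fix an integer $p>1/\sigma_0$. The isomorphisms $1-\L_\ve:Y_\RR\to V'$ depend affinely on $\ve$, so their inverses are real analytic on $(0,\infty)$. By Lemma \ref{Lcpt}, $\ve\mapsto G_\ve$ is then real analytic with values in the Schatten class of exponent $p$. Hence the functions $t_j(\ve)=\operatorname{Tr}G_\ve^{p+j}$, $j\ge0$, are real analytic.

Let $\zeta_l$ be the distinct nonzero eigenvalues of $G_\ve$, with algebraic multiplicities $m_l$. By Lidskii's trace theorem, for large $|z|$,
\[
\sum_{j\ge0}t_jz^{-j-1}=\sum_l\frac{m_l\zeta_l^p}{z-\zeta_l}.
\]
Kronecker's theorem states that the Hankel matrix $(t_{i+j})_{i,j\ge0}$ has finite rank exactly when this function is rational, and that the rank is then its number of poles. So the set $E_N$ of those $\ve$ for which $\L_\ve$ has at most $N$ distinct eigenvalues is the common zero set of the minors of order $N+1$. By Theorem \ref{Main2}, $E_N$ contains no sufficiently small $\ve$. Some minor is therefore a nonzero analytic function, and $E_N$ is discrete in $(0,\infty)$. Thus $\bigcup_NE_N$ is countable, which proves (iii).
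\end{proof}

\begin{Rem}\label{Rsharp}
(a) In the cutoff case $L=-\nu+K$, where $\nu$ is continuous and $K$ is compact on $L^2_v$ \cite{Guo03,LS}. Let $f_\delta$ be the normalization of $\phi(x)\psi(v/\delta)$, where $\phi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^3)$ is odd. As $\delta\to0$, we have $f_\delta\rightharpoonup0$ and $(\L_\ve+\nu(0))f_\delta\to0$. So $-\nu(0)$ lies in the essential spectrum, and $\lambda_\ve\le\nu(0)$. With Theorems \ref{Main2} and \ref{Main3}, this gives $\lambda_\ve\approx r(\ve)$ for all $\ve>0$ when $s=0$.

(b) Let $\alpha\equiv0$, and let $f_R$ be the normalization of $\psi(|v|/R)$, where $\psi\in C_c^\infty(1,2)$. Then $e^{tL}f_R$ is radial and independent of $x$, so it solves \eqref{eq} with specular reflection. As $R\to\infty$, we have $\P f_R\to0$ and $|e^{tL}f_R-f_R|_{L^2}^2\lesssim t\,\q(f_R)\lesssim tR^\kappa\to0$. So there is no uniform decay to equilibrium.
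\end{Rem}

\section{Spectral gap for small Knudsen number}\label{sec4}

The following compactness lemma will be used here and in Section \ref{sec5}. It holds for all $s\in[0,1]$.

\begin{Lem}\label{Lfluid}
Let $f_j\in Y_\RR\cap X_0$ and $\omega_j\in\R$ satisfy
\[
\|f_j\|\le1,\qquad\q(f_j)+\bb(f_j)\to0,\qquad T_{\omega_j}f_j\rightharpoonup H\ \text{ in }V',
\]
where $H(x)$ annihilates $\ker L$ for a.e.\ $x$. Then, along a subsequence, $f_j\to f$ strongly in $X$ with $f\in\H^1$. Along this subsequence, either $\omega_j\to0$ and $Tf=H$, or else $f=0$.
\end{Lem}

\begin{proof}
We pass to subsequences freely.

\step{1} By \eqref{LV} and \eqref{Ybound}, $\|f_j\|_{Y,\omega_j}$ is bounded. By \eqref{coer}, $\la v\ra^{\kappa/2}(\I-\P)f_j\to0$ in $X$. By \eqref{moment}, $\la v\ra^{1/2}(\I-\P)f_j$ is bounded in $X$. Hence $(\I-\P)f_j\to0$ in $X$.

For $\psi\in C_c^\infty(\R^3)$, Lemma \ref{Lavg} shows that the averages $\int f_j\psi\,dv$ are precompact in $L^2(\Omega)$, and that they tend to zero if $|\omega_j|\to\infty$. By approximation the same holds for $\psi\in\ker L$. Thus $f_j\to f=\P f$ in $X$, and $f=0$ if $|\omega_j|\to\infty$.

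\step{2} Suppose that $\omega_j\to\omega\in\R$. Write $F=\1_\Omega f$ in the form \eqref{fluid}, where now $p,u,\theta\in L^2(\R^3)$ vanish outside $\Omega$. By \eqref{energy}, the traces of $f_j$ converge weakly to $\rho\mu^{1/2}$ for some $\rho\in L^2(\pa\Omega)$, and $\rho=0$ for zero inflow. The limit of \eqref{ext} is
\begin{equation}\label{limext}
\Big(v\cdot(\na p+n\rho\,dS)+v\otimes v:\na u+\frac{|v|^2-5}2v\cdot\na\theta\Big)\mu^{1/2}=\1_\Omega H-i\omega F .
\end{equation}
This is an identity between $\cV'$-valued distributions on $\R^3$, and its right side lies in $L^2(\R^3;\cV')$. The polynomials $v_i$, $v_iv_l$ $(i\le l)$ and $(|v|^2-5)v_i$ are linearly independent. Testing with a dual family shows that $\na\theta$ and $\na u+\na u^T$ belong to $L^2(\R^3)$. By the Fourier transform, $u,\theta\in H^1(\R^3)$. Since they vanish outside the Lipschitz domain $\Omega$, they belong to $H^1_0(\Omega)$.

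Testing \eqref{limext} with $\mu^{1/2}$, $v\mu^{1/2}$ and $|v|^2\mu^{1/2}$ gives, in $\R^3$,
\[
i\omega(p-\theta)+\na\cdot u=0,\qquad i\omega u+\na p=-n\rho\,dS,\qquad3i\omega p+5\na\cdot u=0 .
\]
If $\omega\ne0$, the first and third equations give $p=\frac52\theta\in H^1(\R^3)$. The singular measure in the second equation must then vanish. It follows that $5\Delta p+3\omega^2p=0$ in $\R^3$. As $p\in L^2(\R^3)$, we get $p=0$, and hence $f=0$.

If $\omega=0$, then $Tf=H$, $\na\cdot u=0$, and $p$ is constant in $\Omega$. For zero inflow, $\na p=0$ in $\R^3$, so $p=0$. For Maxwell reflection, $f\in X_0$ means that $\int_\Omega(p-\theta)=0$. In both cases $f\in\H^1$.
\end{proof}

We identify the limit equation by the moment method of \cite{BGL}.

\begin{Lem}\label{Llimit}
Let $\ve_j\to0$, $|\Re z_j|\le M$, and $f_j\in D(\L_{\ve_j})\cap X_0$ with $\|f_j\|\le1$. Suppose that
\[
g_j:=(z_j-\ve_j^{-2}\L_{\ve_j})f_j\rightharpoonup g\quad\text{in }X.
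\]
Then a subsequence of $f_j$ converges in $X$ to some $f\in\H^1$. If $|z_j|\to\infty$, then $f=0$. If $z_j\to z$, then $(z+\cS)f=\Pi g$.
\end{Lem}

\begin{proof}
By \eqref{energy}, $\q(f_j)\lesssim\ve_j^2$ and $\bb(f_j)\lesssim\ve_j$. So we may assume that $h_j=\ve_j^{-1}(\I-\P)f_j$ converges weakly in $L^2(\Omega;L^2_D)$ to some $h$. With $\omega_j=\ve_j\Im z_j$,
\[
T_{\omega_j}f_j=Lh_j+\ve_j\big(g_j-(\Re z_j)f_j\big)\rightharpoonup Lh\quad\text{in }V'.
\]
Lemma \ref{Lfluid} gives $f_j\to f\in\H^1$ along a subsequence.

Let $\phi\in\H^1$ have components $u',\theta'\in C_c^\infty(\Omega)$. Such functions are dense in $\H^1$ \cite[Chapter I, Theorem 1.6]{Temam}. Let $\phi_0$ be $\phi$ without its constant term $p'\mu^{1/2}$. Then $\phi$ and $\phi_0$ have the same inner product with each element of $X_0$. Moreover, $L\phi_0=0$, and $T\phi_0=A:\na u'+B\cdot\na\theta'$ is orthogonal to $\ker L$. Pairing the equation with $\phi_0$ gives
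\begin{equation}\label{weak}
z_j(f_j,\phi)-(h_j,T\phi_0)=(g_j,\phi).
\end{equation}
If $|z_j|\to\infty$, we conclude that $(f,\phi)=0$ for all such $\phi$, so $f=0$.

Suppose that $z_j\to z$. Then $\omega_j\to0$, so $Lh=Tf=A:\na u+B\cdot\na\theta$. By density, $\q(h,\psi)=-(Tf,\psi)$ for all $\psi\in L^2(\Omega;L^2_D)$. Taking $\psi=\wh A:\na u'+\wh B\cdot\na\theta'$, we find
\[
-(h,T\phi_0)=-\q(h,\psi)=\big(A:\na u+B\cdot\na\theta,\ \wh A:\na u'+\wh B\cdot\na\theta'\big).
\]
By orthogonal invariance the mixed terms vanish, and
\[
(A_{il},\wh A_{mn})_{L^2_v}=\nu_*\big(\delta_{im}\delta_{ln}+\delta_{in}\delta_{lm}-\tfrac23\delta_{il}\delta_{mn}\big),\qquad(B_i,\wh B_l)_{L^2_v}=\kappa_*\delta_{il}.
\]
Since $u,u'\in H^1_0$ are divergence free, $-(h,T\phi_0)=\fs(f,\phi)$. The limit of \eqref{weak} is $z(f,\phi)+\fs(f,\phi)=(g,\phi)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
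Write $\mathcal B_\ve=\ve^{-2}\L_\ve|_{X_0}$. We first claim that there is $c>0$ such that $\|(z-\mathcal B_\ve)f\|\ge c\|f\|$ for $z\in Z$ and small $\ve$. If not, Lemma \ref{Llimit} applies with $\|f_j\|=1$ and $g_j\to0$. Its limit has norm one, so it is an eigenfunction of $-\cS$ with eigenvalue in $Z$. This is impossible.

By the claim, the resolvent set of $\mathcal B_\ve$ is both open and closed relative to $Z$. The set $Z$ is connected and meets $\{\Re z>0\}$, so it lies in the resolvent set.

To prove \eqref{normres}, take any $\ve_j\to0$, $z_j\in Z$, and $g_j\in X_0$ with $\|g_j\|\le c$. We may assume that $g_j\rightharpoonup g$, and that $z_j\to z$ or $|z_j|\to\infty$. By Lemma \ref{Llimit}, a subsequence of $(z_j-\mathcal B_{\ve_j})^{-1}g_j$ converges strongly, to $(z+\cS)^{-1}\Pi g$ in the first case and to $0$ in the second. The sequence $(z_j+\cS)^{-1}\Pi g_j$ has the same strong limit, because $\cS$ is self-adjoint with compact resolvent. This proves \eqref{normres}.

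Integrate \eqref{normres} over the circles $|z+\Lambda_j|=d$. The Riesz projections of $\mathcal B_\ve$ converge in norm to those of $-\cS$, so for small $\ve$ they have the same ranks. As $d$ is arbitrarily small, this proves the statements on the eigenvalues and on $\lambda_\ve$. Finally, $i\R\subset Z$, and therefore
\[
\ve^2\Psi_\ve^{-1}=\sup_{\tau\in\R}\|(i\tau-\mathcal B_\ve)^{-1}\|\longrightarrow\sup_{\tau\in\R}\|(i\tau+\cS)^{-1}\|=\Lambda_1^{-1}.\qedhere
\]
\end{proof}

\section{Optimal decay rate}\label{sec5}

In view of \eqref{gapasym}, it remains to study $\ve$ bounded away from zero. We put
\[
\delta=\min\{1,\ve^{-1/(1+2s)}\}.
\]

\begin{Lem}\label{Lmid}
For all $\ve>0$ we have $\Psi_\ve\lesssim\delta^{-2s}$. For every $\ve_1>0$ we have $\inf_{\ve\ge\ve_1}\Psi_\ve>0$.
\end{Lem}

\begin{proof}
Let $f\in Y_\RR\cap X_0$ be the normalization of $\phi(x)\psi(v/\delta)$, where $\phi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\R^3)$ is odd. Then $\|\ve Tf\|\lesssim\ve\delta\le\delta^{-2s}$, and $\q(f)\lesssim\delta^{-2s}$ by \eqref{loc}. For $\lambda>0$ put $w=\lambda(\lambda-\L_\ve)^{-1}f$. We have $(\lambda-\L_\ve)(w-f)=-\ve Tf+Lf$, so \eqref{energy} and Young's inequality give
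\[
\lambda\|w-f\|^2\le\lambda^{-1}\|\ve Tf\|^2+\q(f).
\]
For $\lambda=C\delta^{-2s}$ with $C$ large, we get $\|w-f\|\le\frac12$. Then $\|w\|\ge\frac12$ and $\|\L_\ve w\|=\lambda\|w-f\|\le\lambda/2$. Hence $\Psi_\ve\le\lambda$.

If the second claim fails, there are $\ve_j\ge\ve_1$, $\tau_j\in\R$ and unit vectors $f_j\in D(\L_{\ve_j})\cap X_0$ with $(i\tau_j-\L_{\ve_j})f_j\to0$. By \eqref{energy} and \eqref{LV}, Lemma \ref{Lfluid} applies with $\omega_j=\tau_j/\ve_j$ and $H=0$. The limit $f\in\H^1$ has norm one, so $Tf=0$. This means that $\na\theta=0$ and $\na u+\na u^T=0$. Since $u,\theta\in H^1_0$, we obtain $f=0$, a contradiction.
\end{proof}

The remaining case is $s>0$ and $\ve\to\infty$, where $r(\ve)=\ve\delta=\delta^{-2s}\to\infty$. We argue by contradiction. Suppose that, along a sequence $\ve\to\infty$ whose index we omit, there are $\tau\in\R$ and $f\in D(\L_\ve)\cap X_0$ with
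\begin{equation}\label{contra}
\|f\|=1,\qquad g=(i\tau-\L_\ve)f,\qquad\|g\|=o(\delta^{-2s}).
\end{equation}
Put $\omega=\tau/\ve$ and $\rho=\rho_f$. By \eqref{energy} and \eqref{LV},
\begin{equation}\label{small}
\begin{gathered}
\|f\|_V=o(\delta^{-s}),\qquad\|f-\rho\mu^{1/2}\|^2_\Sigma=o(\delta),\\
T_\omega f=\ve^{-1}g+\ve^{-1}Lf,\qquad\|\ve^{-1}g\|=o(\delta),\qquad\|\ve^{-1}Lf\|_{V'}=o(\delta^{1+s}).
\end{gathered}
\end{equation}
Together with \eqref{mult}, this shows that
\begin{equation}\label{pair}
|\la T_\omega f,mf\ra|=o(\delta)\qquad\text{whenever }|m|\lesssim1\text{ and }|\na_vm|\lesssim\delta^{-1}.
\end{equation}
In particular, \eqref{wall} gives
\begin{equation}\label{rhoC}
\|\rho\|^2_{L^2(\pa\Omega)}\lesssim\|\1_\cC f\|^2+o(1)\lesssim1 .
\end{equation}

\begin{Lem}\label{Lwall}
Under \eqref{contra}, $\rho\to0$ strongly in $L^2(\pa\Omega)$ along a subsequence.
\end{Lem}

\begin{proof}
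Only Maxwell reflection has to be considered. By \eqref{rhoC}, it suffices to show that $\|\1_\cC f\|\to0$. Let $F=\1_\Omega f$, and let $W(k)\in\C^3$ be the Fourier transform of $n\rho\,dS$. It is bounded uniformly in $k$ and $\ve$. We may assume that $|\omega|\to\infty$ or that $\omega\to\omega_0\in\R$.

\step{1} If $\omega\to\omega_0$, we claim that $W\to0$ pointwise along a subsequence. Let $F_0$ and $\rho_0$ be weak limits of $F$ and $\rho$. Then $W$ converges pointwise to the continuous function $W_0=\wh{n\rho_0dS}$. By \eqref{ext} and \eqref{small},
\[
i(\omega_0+k\cdot v)\wh F_0(k,v)=-\mu^{1/2}\,v\cdot W_0(k).
\]
For a.e.\ $v$, the function $\wh F_0(\cdot,v)$ is continuous, since $F_0$ has compact support in $x$. By continuity, $v\cdot W_0(k)=0$ whenever $v\ne0$ and $\omega_0+k\cdot v=0$.

If $\omega_0\ne0$ and $k\ne0$, these vectors $v$ span $\R^3$, so $W_0=0$. If $\omega_0=0$, then $W_0(k)$ is parallel to $k$. Hence $F_0=p(x)\mu^{1/2}$ with $\na p=-n\rho_0dS$. So $p$ is constant in $\Omega$ and zero outside. As $f\in X_0$, the constant is zero, and again $W_0=0$.

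\step{2} We regularize in velocity. Let $\varphi_\delta(v)=\delta^{-3}\varphi(v/\delta)$ be an even mollifier, and put $F^\delta=\varphi_\delta*_v(\chi_6F)$. By \eqref{small} and \eqref{loc}, $\delta^s\|\chi_6F\|_{L^2_xH^s_v}=o(1)$. Hence $F^\delta-\chi_6F\to0$ in $L^2$. On the ball $\mathcal O=\{|v|\le5\}$ put
\[
U=\mu^{-1/2}\wh{F^\delta},\qquad t=\omega+k\cdot v,\qquad w=1+\delta|k| .
\]
Then $\|U\|_{L^2(\R^3\times\mathcal O)}\lesssim1$, and we claim that
\begin{equation}\label{key}
itU+v\cdot W=wE,\qquad\text{where }\|E\|_{L^2(\R^3\times\mathcal O)}=o(1).
\end{equation}
To see this, multiply \eqref{ext} by $\chi_6$, convolve with $\varphi_\delta$, and take the Fourier transform in $x$. There are four error terms.
\begin{itemize}
\item The mollified source $T_\omega f$ is $o(\delta)$ in $L^2$ by \eqref{small}, because convolution with $\varphi_\delta$ maps $H^{-s}$ to $L^2$ with norm $O(\delta^{-s})$.
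\item The commutator is $ik\cdot(v\varphi_\delta)*(\chi_6\wh F)$. Since $\int v\varphi=0$, its norm in $L^2_v$ is $\lesssim\delta|k|\,\delta^s|\chi_6\wh F(k)|_{H^s}$. After division by $w$ it is $o(1)$ in $L^2_{k,v}$.
\item The boundary term $(n\cdot v)(f-\rho\mu^{1/2})dS$ contributes $\lesssim\delta^{-1}\|f-\rho\mu^{1/2}\|_\Sigma^2=o(1)$ to $\|E\|^2$, by \eqref{AH2} with $K=1/\delta$.
\item Mollifying $\mu^{1/2}v$ makes an error $O(\delta)|W|$. By \eqref{AH2} this contributes $O(\delta)$ to $\|E\|^2$.
\end{itemize}
This proves \eqref{key}.

\step{3} Fix $a\in(0,1)$. We show that
\begin{equation}\label{res}
\iint_{v\in\cC,\ |t|\le aw}|U|^2dkdv\lesssim a .
\end{equation}
Where $|k|\le1/\delta$, we have $|t|\le2a$. For fixed $v\in\cC$, this confines $k$ to a slab of width at most $4a$ orthogonal to $v$. The function $F^\delta(\cdot,v)$ is supported in $\ol\Omega$. So Cauchy--Schwarz along $v$ and Plancherel across $v$ bound the integral of $|\wh{F^\delta}|^2$ over each plane of the slab by $C\|F^\delta(\cdot,v)\|^2_{L^2_x}$.

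Where $|k|>1/\delta$, we have $|t|\le2a\delta|k|$. For fixed $k$, this confines $v$ to a slab of width $4a\delta$. Because $F^\delta$ is a mollification at scale $\delta$, the integral of $|\wh{F^\delta}|^2$ over each plane of this slab is at most $C\delta^{-1}|\chi_6\wh F(k)|^2_{L^2}$. These two bounds give \eqref{res}.

\step{4} Where $|t|>aw$, \eqref{key} gives $|U|\le|v\cdot W|/|t|+|E|/a$. It remains to integrate
\[
I(k)=\int_{v\in\cC,\ |t|>aw}\frac{|v\cdot W(k)|^2}{t^2}dv .
\]
Fix $K\ge2$. Then $\int_{|k|\le K}I\,dk\to0$. This follows from Step 1 and dominated convergence if $\omega\to\omega_0$, and from $|t|\ge|\omega|-2K$ if $|\omega|\to\infty$.

Let $|k|>K$. If $|\omega|\ge3|k|$, then $|t|\ge|k|$ on $\cC$, and $I\lesssim|W|^2/|k|^2$. Otherwise write $v=v'+(t-\omega)k/|k|^2$ with $v'\perp k$. Then $dv=dv'dt/|k|$, and
\[
v\cdot W=\ell(v')+t\,\frac{k\cdot W}{|k|^2},
\]
where $\ell$ does not depend on $t$. Integrating in $t$ gives
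\[
I(k)\lesssim\frac{|W|^2}{|k|^2}+\frac1{aw|k|}\int_{|v'|\le2}|\ell|^2dv' .
\]
We estimate $\ell$ on the thinner slab $S=\{|v'|\le2,\ |t|\le a^2w\}$, which lies in $\mathcal O$ when $\delta\le\frac12$. Since $S$ is symmetric in $t$, the two terms of $v\cdot W$ are orthogonal on $S$. Using \eqref{key}, we find
\[
\frac{2a^2w}{|k|}\int_{|v'|\le2}|\ell|^2dv'\le\int_S|v\cdot W|^2dv\le2a^4w^2|U|^2_{L^2(\mathcal O)}+2w^2|E|^2_{L^2(\mathcal O)} .
\]
So for all $|k|>K$,
\[
I(k)\lesssim\frac{|W|^2}{|k|^2}+a|U|^2_{L^2(\mathcal O)}+a^{-3}|E|^2_{L^2(\mathcal O)} .
\]
By \eqref{AH2}, $\int_{|k|>K}|W|^2|k|^{-2}dk\lesssim1/K$. Together with \eqref{res}, this yields
\[
\limsup\|\1_\cC f\|^2\lesssim a+1/K,
\]
with a constant independent of $a$ and $K$. Letting $a\to0$ and $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
By \eqref{gapasym}, the bounds \eqref{Psi} hold for $\ve\le\ve_1$, for some $\ve_1>0$. For $\ve\ge\ve_1$, Lemma \ref{Lmid} gives the upper bound. It also gives the lower bound if $s=0$, or if $\ve$ stays bounded. So if \eqref{Psi} fails, then $s>0$ and there is a sequence as in \eqref{contra}.

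Apply \eqref{virial} to this sequence, with
\[
m=\frac{\delta\,x\cdot v}{\delta^2+|v|^2},\qquad Tm=\frac{\delta|v|^2}{\delta^2+|v|^2}.
\]
We have $|m|\lesssim1$, $|\na_vm|\lesssim\delta^{-1}$ and $|v||m|\lesssim\delta$. By \eqref{small}, the boundary term is $\lesssim\delta\|\rho\|^2_{L^2(\pa\Omega)}+o(\delta)$. Using \eqref{pair} and Lemma \ref{Lwall}, we get
\[
\|\1_{|v|\ge\delta}f\|^2\lesssim\|\rho\|^2_{L^2(\pa\Omega)}+o(1)=o(1).
\]
On the other hand, H\"older's inequality, the embedding $H^s\subset L^{6/(3-2s)}$ and \eqref{small} give
\[
\|\1_{|v|\le\delta}f\|\lesssim\delta^s\|f\|_V=o(1).
\]
This contradicts $\|f\|=1$, and \eqref{Psi} is proved.

Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{Wei} states that a maximal dissipative operator $\mathcal A$ on a Hilbert space satisfies $\|e^{t\mathcal A}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(i\tau-\mathcal A)f\|$ over $\tau\in\R$ and unit vectors $f\in D(\mathcal A)$. Applied to $\L_\ve|_{X_0}$, it gives the upper bound in \eqref{decay}, and hence $\lambda_\ve\ge c\,r(\ve)$. For the lower bound, note that
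\[
\|e^{t(\L_\ve-i\tau)}f-f\|\le t\|(i\tau-\L_\ve)f\|,\qquad f\in D(\L_\ve).
\]
Taking the infimum over $\tau\in\R$ and unit vectors in $D(\L_\ve)\cap X_0$ gives $\|e^{t\L_\ve}\|_{X_0\to X_0}\ge1-t\Psi_\ve$. This completes the proof of Theorem \ref{Main3}.
\end{proof}

\end{document}
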